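\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,titlesec}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}
\titleformat{\part}{\centering\Large\scshape}{}{1em}{Part \thepart: }
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\cts}{\hookrightarrow}

\begin{document}
\title{A necessary and sufficient criterion for evolving space equivalence, with applications to density, transport and compactness}
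\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For evolving families of Banach spaces $X(t)\subset Y(t)$, we determine exactly when pulling back identifies the evolving Sobolev--Bochner space $\W^{p,q}(X,Y)$ with its classical counterpart. This happens if and only if the pushforward maps of $X$ are bounded above and below in the norm of $Y$, uniformly in time. The criterion replaces the six sufficient conditions of Alphonse, Caetano, Djurdjevac and Elliott. It holds in arbitrary Banach spaces for all $p,q\in[1,\infty]$, and it requires only $W^{1,p'}$ regularity of the evolution, an exponent that we show to be optimal. We then prove density, transport and Aubin--Lions theorems without assuming the equivalence. For Lipschitz evolutions and finite exponents, smooth functions are always dense if $q\le p$ and need not be dense if $q>p$. We also characterise the equivalence for first-order Sobolev spaces on domains and hypersurfaces moved by a $C^1$ velocity field.
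\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the function spaces in which parabolic problems on moving domains and surfaces are posed, and their relation to spaces over a fixed reference configuration.

Consider Banach spaces $X(t)\subset Y(t)$ that evolve from $X_0\subset Y_0$ through isomorphisms $\phi^X_t$ and $\phi^Y_t$. Solutions of an equation such as $\dot u+A(t)u=f$ are sought in
\[\W^{p,q}(X,Y)=\{u\in L^p_X:\dot u\in L^q_Y\},\]
where $\dot u$ is the weak time derivative introduced by Alphonse, Caetano, Djurdjevac and Elliott \cite{ACDE}. There is said to be an \emph{evolving space equivalence} if $u\mapsto\phi^X_{-(\cdot)}u$ is an isomorphism of this space onto
\[\cW^{p,q}(X_0,Y_0)=\{u\in L^p(0,T;X_0):u'\in L^q(0,T;Y_0)\}.\]
The density, transport, compactness and well-posedness theorems of \cite{ACDE} all assume this property. Two questions arise:
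\begin{enumerate}[label=(\roman*),nosep]
\item when exactly does the equivalence hold?
\item which parts of the theory survive when it fails?
\end{enumerate}

Following work of Vierling \cite{Vi} on surfaces, sufficient conditions for Hilbert triples were given in \cite[Theorem 2.33]{AES}. The Banach space result is \cite[Theorem 3.23]{ACDE}. It supposes that $\Pi_t:=\phi^Y_{-t}\phi^X_t$ is weakly $C^1$ in time and imposes six further conditions:
\begin{itemize}[nosep]
\item the derivative of $\Pi_t$ takes values in $Y_0$ rather than in $Y_0^{**}$;
\item $\Pi_t$ has a uniformly bounded extension $\bar\Pi_t\colon Y_0\to Y_0$, which has a uniformly bounded inverse, and both are measurable in time (four conditions);
\item $(\bar\Pi_t^*)^{-1}$ maps $\cW^{p,q}(Y_0^*,Y_0^*)$ into $\cW^{p,p\wedge q}(Y_0^*,Y_0^*)$.
\end{itemize}
Compatibility of concrete spaces under rougher evolutions is studied in \cite{ADEH}. Evseev and Menovschikov \cite{EM} characterise a related isomorphism for a different Sobolev space, defined by upper gradients over a single monotone family. In Gelfand triples, density and integration by parts results for functions with $(B(t)u)'\in L^{p'}(0,T;X_0^*)$ are known from the theory of implicit evolution equations \cite{Ku,Pa}; see also \cite{LV}. Other compactness theorems for moving spaces appear in \cite{Mo,MC}. We know of no earlier necessary and sufficient condition for (i).

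\medskip\noindent The contributions of the paper are as follows.
\begin{enumerate}[label=(\arabic*)]
\item The equivalence holds if and only if
\[C^{-1}\|x\|_{Y_0}\le\|\phi^X_tx\|_{Y(t)}\le C\|x\|_{Y_0}\qquad\forall x\in X_0,\ t\in[0,T].\]
Each inequality characterises one of the two inclusions (Theorem \ref{thm:main}).
\item For this we need only $W^{1,p'}$ regularity of $\Pi$ in operator norm. For $p>1$ the criterion becomes false if $p'$ is lowered, or if one assumes instead any modulus of continuity weaker than Lipschitz (Theorem \ref{thm:rough}).
\item For evolutions of class $W^{1,r}$, the density and transport theorems hold without the equivalence when $1/q\ge1/p+1/r$ (Theorems \ref{thm:density} and \ref{thm:transport}). Outside this range density can fail (Theorem \ref{thm:gap}), although for a Lipschitz evolution with a pivot space it never does (Theorem \ref{thm:pivot}).
\item The Aubin--Lions lemma holds without the equivalence, under a condition that is also necessary in the range just mentioned (Theorem \ref{thm:AL}).
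\end{enumerate}
The proof in \cite{ACDE} inverts $\bar\Pi_t^*$ on test functions. We instead mollify the function itself and estimate a commutator, an idea due to Friedrichs \cite{Fr} and familiar from \cite{DL}. The compactness proof follows the pattern of Simon \cite{Si}. The counterexample to density uses a separating functional, in the spirit of Zhikov's examples of the Lavrentiev phenomenon \cite{Zh}.

\paragraph{Organisation of the paper.} Part I contains the abstract results. We recall the setting in \S\ref{sec:setting}, prove the criterion in \S\ref{sec:criteria}, and dispense with the equivalence in \S\ref{sec:without}. Gelfand triples are treated in \S\ref{sec:gelfand}. Part II consists of concrete examples in \S\ref{sec:examples} and the counterexamples that establish sharpness in \S\ref{sec:sharp}.

\paragraph{Notation and conventions}
\begin{itemize}
\item Banach spaces are real. They are not assumed separable or reflexive unless this is stated.
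\item $p'$ is the conjugate exponent of $p$, $a\wedge b=\min(a,b)$, and $\cD$ stands for $C_c^\infty$. We often omit $\mathrm dt$ and abbreviate $L^p(0,T;Z)$ to $L^p(Z)$.
\item We write $f_\eps\xrightarrow{p}f$ if $f_\eps\to f$ almost everywhere and, in addition, $f_\eps\to f$ in $L^p$ (when $p<\infty$) or $f_\eps$ is bounded in $L^\infty$ (when $p=\infty$). In both cases $\int_0^T|h|\,\|f_\eps-f\|\to0$ for every $h\in L^{p'}$.
\item Results of \cite{ACDE} are numbered as in its arXiv version.
\end{itemize}

\part{Theory}
\section{Evolving spaces and the weak time derivative}\label{sec:setting}
A pair $(X(t),\phi_t)_{t\in[0,T]}$ is \emph{compatible} if the maps $\phi_t\colon X_0:=X(0)\to X(t)$ are linear isomorphisms, $\phi_0$ is the identity, $\phi_t$ and $\phi_{-t}:=\phi_t^{-1}$ are bounded uniformly in $t$, and $t\mapsto\|\phi_tx\|_{X(t)}$ is measurable for each $x$. The spaces $L^p_X$ and $C^k_X$ are the pushforwards of $L^p(0,T;X_0)$ and $C^k([0,T];X_0)$. The natural norm of $u\in L^p_X$ is equivalent to the norm of its pullback.

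We fix compatible pairs $(X(t),\phi^X_t)$ and $(Y(t),\phi^Y_t)$ with $X(t)\cts Y(t)$ for all $t$, and set
\[\Pi_t:=\phi^Y_{-t}\phi^X_t\in\cL(X_0,Y_0).\]
Each $\Pi_t$ is injective, and $\Pi_0$ is the inclusion map.

\begin{ass}[Condition $(H_r)$, $1\le r\le\infty$]
There is a nonnegative $m\in L^r(0,T)$ such that
\begin{equation}\label{eq:H}
\|\Pi_t-\Pi_s\|_{\cL(X_0,Y_0)}\le\int_s^tm\qquad\forall\,0\le s\le t\le T.
\end{equation}
\end{ass}
The standing hypothesis \cite[Assumption 3.5]{ACDE} says that $\langle\Pi_tx,\eta\rangle$ is $C^1$ in $t$ with derivative bounded by $C\|x\|_{X_0}\|\eta\|_{Y_0^*}$. It therefore implies $(H_\infty)$.

At a Lebesgue point $t\in(0,T)$ of $m$, let $\hat\lambda(t;x,\eta)$ be a fixed Banach limit of the sequence $n\langle(\Pi_{t+1/n}-\Pi_t)x,\eta\rangle$. At other points put $\hat\lambda=0$. This defines bilinear forms on $X_0\times Y_0^*$ with
\[|\hat\lambda(t;x,\eta)|\le m(t)\|x\|_{X_0}\|\eta\|_{Y_0^*},\qquad \hat\lambda(t;x,\eta)=\partial_t\langle\Pi_tx,\eta\rangle\quad\text{for a.e. }t.\]
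Approximation by simple functions shows that $t\mapsto\hat\lambda(t;u(t),\eta(t))$ is measurable for strongly measurable $u,\eta$, and that up to null sets it does not depend on the Banach limit. We write $\lambda$ for the pushforward of $\hat\lambda$.

\begin{defn}[Weak time derivative]
Let $(H_{p'})$ hold and let $u\in L^p(X_0)$. We write $Du=g$ if $g\in L^1(Y_0)$ and
\begin{equation}\label{eq:weak}
\int_0^T\langle\Pi_tu,\eta'\rangle+\hat\lambda(t;u,\eta)=-\int_0^T\langle g,\eta\rangle\qquad\forall\eta\in\cD((0,T);Y_0^*).
\end{equation}
The function $\phi^X_{(\cdot)}u\in L^p_X$ is then said to have the \emph{weak time derivative} $\phi^Y_{(\cdot)}g$.
\end{defn}
This is \cite[Definition 3.6]{ACDE} written on the reference spaces. In proofs we identify functions with their pullbacks, so that
\[\W^{p,q}(X,Y)=\{u\in L^p(X_0):Du\in L^q(Y_0)\},\]
with a norm equivalent to $\|u\|_{L^p(X_0)}+\|Du\|_{L^q(Y_0)}$. The function $g$ in \eqref{eq:weak} is unique. Moreover, \eqref{eq:weak} is preserved under limits with $(1+m)\|u_n-u\|_{X_0}\to0$ and $\|g_n-g\|_{Y_0}\to0$ in $L^1$. In particular $\W^{p,q}(X,Y)$ is a Banach space.

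\begin{lem}[Product rule]\label{lem:product}
Let $(H_1)$ hold, $u\in W^{1,1}(0,T;X_0)$ and $\eta\in W^{1,1}(0,T;Y_0^*)$. Then $F(t)=\langle\Pi_tu(t),\eta(t)\rangle$ is absolutely continuous and
\[F'=\langle\Pi_tu',\eta\rangle+\langle\Pi_tu,\eta'\rangle+\hat\lambda(t;u,\eta)\quad\text{a.e.}\]
In particular, $Du=\Pi u'$.
\end{lem}
\begin{proof}
Absolute continuity follows from \eqref{eq:H}. Let $t$ be a Lebesgue point of $m$ at which $F$, $u$ and $\eta$ are differentiable. We have
\begin{align*}
F(t+h)-F(t)={}&\langle\Pi_{t+h}(u(t+h)-u(t)),\eta(t+h)\rangle+\langle\Pi_{t+h}u(t),\eta(t+h)-\eta(t)\rangle\\
&+\langle(\Pi_{t+h}-\Pi_t)u(t),\eta(t)\rangle.
\end{align*}
Divide by $h=1/n$ and take the Banach limit.
\end{proof}

\section{The criterion for evolving space equivalence}\label{sec:criteria}
Our main result involves the following two conditions, in which $C$ is independent of $t\in[0,T]$ and $x\in X_0$:
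\begin{align}
\|\Pi_tx\|_{Y_0}&\le C\|x\|_{Y_0},\tag{U}\label{U}\\
\|x\|_{Y_0}&\le C\|\Pi_tx\|_{Y_0}.\tag{L}\label{L}
\end{align}
By compatibility, $\|\Pi_tx\|_{Y_0}$ may be replaced by $\|\phi^X_tx\|_{Y(t)}$ in both.

\begin{theorem}[Characterisation of evolving space equivalence]\label{thm:main}
Let $p,q\in[1,\infty]$ and let $(H_{p'})$ hold.
\begin{enumerate}[label=(\roman*)]
\item $\phi^X_{(\cdot)}$ maps $\cW^{p,q}(X_0,Y_0)$ into $\W^{p,q}(X,Y)$ if and only if \eqref{U} holds. In that case the weak time derivative of $\phi^X_tu(t)$ is $\phi^Y_t\bar\Pi_tu'(t)$, where $\bar\Pi_t$ is the continuous extension of $\Pi_t$ to the closure of $X_0$ in $Y_0$.
\item $\phi^X_{-(\cdot)}$ maps $\W^{p,q}(X,Y)$ into $\cW^{p,q}(X_0,Y_0)$ if and only if \eqref{L} holds.
\end{enumerate}
In each case the map is bounded. Hence there is an evolving space equivalence if and only if both \eqref{U} and \eqref{L} hold.
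\end{theorem}

\begin{remark}
The uniform bounds on $\bar\Pi_t$ and $\bar\Pi_t^{-1}$ assumed in \cite[Theorem 3.23]{ACDE} imply \eqref{U} and \eqref{L}. The other four conditions of that theorem can therefore be deleted, and so can the surjectivity of $\bar\Pi_t$. We also see that, under $(H_\infty)$, equivalence for one pair $(p,q)$ implies equivalence for all pairs.
\end{remark}

The proof rests on a commutator estimate. We extend $\Pi$, $m$ and $u$ to even $2T$-periodic functions on $\R$, and $g=Du$ and $\hat\lambda$ to odd ones. Then \eqref{eq:H} holds on $\R$. For $\kappa\in\cD(-1,1)$ and $0<\eps\le T$, set
\[\kappa_\eps(t)=\eps^{-1}\kappa(t/\eps),\qquad A_\eps f(t)=\frac1{2\eps}\int_{t-\eps}^{t+\eps}f.\]
Fix an even nonnegative $\rho\in\cD(-1,1)$ with integral $1$, and write $u_\eps=\rho_\eps*u$ and $g_\eps=\rho_\eps*g$.

\begin{lem}[Commutator estimate]\label{lem:comm}
Let $(H_r)$ hold with $1/\sigma:=1/p+1/r\le1$. Let $u\in\W^{p,q}(X,Y)$ and $g=Du$, and define
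\[R^\kappa_\eps(t):=\Pi_t(\kappa_\eps*u)'(t)-(\kappa_\eps*g)(t).\]
Then, for all $t$ and all $x\in X_0$,
\begin{equation}\label{eq:comm}
\|R^\kappa_\eps(t)\|_{Y_0}\le C_\kappa\Big(A_\eps\big(m\|u-x\|_{X_0}\big)(t)+A_\eps m(t)\,A_\eps\big(\|u-x\|_{X_0}\big)(t)\Big),
\end{equation}
and $R^\kappa_\eps\xrightarrow{\sigma}0$ in $Y_0$. Consequently
\begin{equation}\label{eq:approx}
u_\eps\xrightarrow{p}u\ \text{ in }X_0,\qquad Du_\eps=\Pi u_\eps'=g_\eps+R^\rho_\eps\xrightarrow{q\wedge\sigma}g\ \text{ in }Y_0.
\end{equation}
\end{lem}
\begin{proof}
Fix $\eta\in Y_0^*$ and test \eqref{eq:weak} with $\psi\eta$, where $\psi\in\cD(0,T)$. This shows that the scalar function $s\mapsto\langle\Pi_su(s),\eta\rangle$ lies in $W^{1,1}(0,T)$, with derivative $\langle g,\eta\rangle+\hat\lambda(s;u,\eta)$. Even reflection preserves this statement, so it holds locally on $\R$. Writing $\Pi_t=\Pi_s+(\Pi_t-\Pi_s)$ in the convolution that defines $(\kappa_\eps*u)'$, we obtain
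\begin{equation}\label{eq:identity}
\langle R^\kappa_\eps(t),\eta\rangle=\int_\R\kappa_\eps(t-s)\hat\lambda(s;u(s),\eta)\,\mathrm ds+\int_\R\kappa_\eps'(t-s)\langle(\Pi_t-\Pi_s)u(s),\eta\rangle\,\mathrm ds.
\end{equation}
Here $|\kappa_\eps|\le C/\eps$, $|\kappa_\eps'|\le C/\eps^2$, and $\|\Pi_t-\Pi_s\|\le2\eps A_\eps m(t)$ for $|t-s|\le\eps$. Taking the supremum over $\|\eta\|\le1$ gives \eqref{eq:comm} with $x=0$. Replacing $u$ by $u-x$ changes neither $g$ nor $R^\kappa_\eps$, so \eqref{eq:comm} holds for every $x$.

Let $t$ be a Lebesgue point of $u$, $m$ and $mu$, and choose $x=u(t)$. Since
\[m(s)\|u(s)-u(t)\|\le\|m(s)u(s)-m(t)u(t)\|+|m(s)-m(t)|\,\|u(t)\|,\]
the right-hand side of \eqref{eq:comm} tends to zero. Thus $R^\kappa_\eps\to0$ almost everywhere.

Now choose $x=0$. If $\sigma=\infty$, then \eqref{eq:comm} is a uniform bound. Suppose $\sigma<\infty$. If $p=\infty$ or $r=\infty$, bound the corresponding factor of the product in \eqref{eq:comm} by its supremum. By H\"older's inequality, the resulting majorant converges in $L^\sigma(0,T)$ as $\eps\to0$. The generalised dominated convergence theorem gives $R^\kappa_\eps\to0$ in $L^\sigma(Y_0)$. Finally, \eqref{eq:approx} follows from Lemma \ref{lem:product} and the usual properties of mollifiers.
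\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency of \eqref{U}.} Let $u\in\cW^{p,q}(X_0,Y_0)$. Then $u_\eps\xrightarrow{p}u$ in $X_0$ and $u_\eps'\xrightarrow{1}u'$ in $Y_0$. In particular $u'(t)$ lies in the closure of $X_0$ for almost every $t$. By \eqref{U}, $Du_\eps=\Pi u_\eps'\xrightarrow{1}\bar\Pi u'$ in $Y_0$. As $m\in L^{p'}$, we can pass to the limit in \eqref{eq:weak}. Hence $Du=\bar\Pi u'$, and $\|Du(t)\|_{Y_0}\le C\|u'(t)\|_{Y_0}$ almost everywhere.

\emph{Sufficiency of \eqref{L}.} Let $u\in\W^{p,q}(X,Y)$. By \eqref{L},
\[\|u_\eps'(t)-u_\delta'(t)\|_{Y_0}\le C\|Du_\eps(t)-Du_\delta(t)\|_{Y_0}.\]
By \eqref{eq:approx} with $r=p'$, the family $u_\eps'$ therefore converges in $L^1(Y_0)$. Its limit is the classical weak derivative $u'$. Passing to the limit in $\|u_\eps'(t)\|_{Y_0}\le C\|Du_\eps(t)\|_{Y_0}$ gives $\|u'(t)\|_{Y_0}\le C\|Du(t)\|_{Y_0}$ almost everywhere. So $u'\in L^q(Y_0)$.

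\emph{Necessity.} Both spaces are complete and continuously embedded in $L^p(X_0)$. By the closed graph theorem, an inclusion between them is bounded. Fix $x\in X_0$ and an interval $I\subset[0,T]$. Take Lipschitz sawtooth functions $\psi_n$ that vanish outside $I$ and satisfy $|\psi_n|\le1/n$ and $|\psi_n'|=1$ almost everywhere on $I$. For $u_n=\psi_nx$ we have
\[\|u_n\|_{L^p(X_0)}\to0,\qquad\|u_n'\|_{L^q(Y_0)}=|I|^{1/q}\|x\|_{Y_0},\qquad\|Du_n\|_{L^q(Y_0)}=\|\Pi_{(\cdot)}x\|_{L^q(I;Y_0)}.\]
Thus the inclusion in (i) implies $|I|^{-1/q}\|\Pi_{(\cdot)}x\|_{L^q(I;Y_0)}\le C\|x\|_{Y_0}$. Likewise the inclusion in (ii) implies $\|x\|_{Y_0}\le C|I|^{-1/q}\|\Pi_{(\cdot)}x\|_{L^q(I;Y_0)}$. The constants do not depend on $I$ or $x$. Since $t\mapsto\Pi_tx$ is continuous, shrinking $I$ to a point yields \eqref{U} and \eqref{L} respectively.
\end{proof}

\section{Density, transport and compactness without the equivalence}\label{sec:without}
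Throughout this section $(H_r)$ holds and $1/p+1/r\le1$. Neither \eqref{U} nor \eqref{L} is assumed. Several statements involve the range
\begin{equation}\label{eq:range}
\frac1q\ge\frac1p+\frac1r,
\end{equation}
which reads $q\le p$ in the setting of \cite{ACDE}.

\subsection{Continuity and density}
\begin{theorem}\label{thm:density}
The embedding $\W^{p,q}(X,Y)\cts C^0_Y$ is continuous. If $p<\infty$ and \eqref{eq:range} holds, then $C^1_X$ is dense in $\W^{p,q}(X,Y)$.
\end{theorem}
\begin{proof}
Density is immediate from \eqref{eq:approx}, since $q\le\sigma\le p<\infty$. For the embedding, apply Lemma \ref{lem:product} to $u_\eps$ and a constant $\eta$, take the supremum over $\|\eta\|\le1$, and let $\eps\to0$. For $s<t$ outside a null set, this gives
\begin{equation}\label{eq:increment}
\|\Pi_tu(t)-\Pi_su(s)\|_{Y_0}\le\int_s^tG,\qquad G:=\|Du\|_{Y_0}+m\|u\|_{X_0}\in L^1(0,T).
\end{equation}
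So $\Pi u$ has a continuous representative, bounded by $T^{-1}\|\Pi u\|_{L^1(Y_0)}+\|G\|_{L^1}$. It remains to note that $\Pi u$ is the pullback of $\phi^X_{(\cdot)}u$ under $\phi^Y$.
\end{proof}

\subsection{The transport theorem}
The dual families evolve with $(\phi^Y_{-t})^*$ and $(\phi^X_{-t})^*$. In terms of pullbacks, we say that $v\in\W^{q',p'}(Y^*,X^*)$ if $v\in L^{q'}(Y_0^*)$ and there is $D_*v\in L^{p'}(X_0^*)$ such that
\begin{equation}\label{eq:dual}
\int_0^T\langle\Pi_t\xi',v\rangle+\hat\lambda(t;\xi,v)=-\int_0^T\langle\xi,D_*v\rangle\qquad\forall\xi\in\cD((0,T);X_0).
\end{equation}
The definition in \cite{ACDE} allows test functions with values in $X_0^{**}$, so it implies this one.

\begin{theorem}[Transport theorem]\label{thm:transport}
Let \eqref{eq:range} hold, $u\in\W^{p,q}(X,Y)$ and $v\in\W^{q',p'}(Y^*,X^*)$. Then $t\mapsto\langle u(t),v(t)\rangle$ has an absolutely continuous representative, and
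\[\frac{d}{dt}\langle u,v\rangle_{Y(t),Y^*(t)}=\langle\dot u,v\rangle_{Y(t),Y^*(t)}+\langle u,\dot v\rangle_{X(t),X^*(t)}+\lambda(t;u,v)\quad\text{a.e.}\]
\end{theorem}
\begin{proof}
Take $\xi=\psi u_\eps$ in \eqref{eq:dual}, with $\psi\in\cD(0,T)$:
\[\int_0^T\psi'\langle\Pi_tu_\eps,v\rangle+\psi\big(\langle Du_\eps,v\rangle+\langle u_\eps,D_*v\rangle+\hat\lambda(t;u_\eps,v)\big)=0.\]
By \eqref{eq:range}, $(1+m)\|v\|_{Y_0^*}\in L^{p'}$. By \eqref{eq:approx}, $u_\eps\xrightarrow{p}u$ and $Du_\eps\xrightarrow{q}Du$. Hence every term converges in $L^1(0,T)$, which proves the claim.
\end{proof}
The choices $q=p'\le p$ and $q=p$, with $r=\infty$, give both cases of \cite[Theorem 3.21]{ACDE} without its two equivalence hypotheses.

\subsection{The Aubin--Lions lemma}
Let $(Z(t),\phi^Z_t)$ be a compatible pair with $X_0\cts Z_0$ and $\phi^Z_t|_{X_0}=\phi^X_t$. Consider the following condition.
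\begin{itemize}
\item[(E)] The embedding $X_0\cts Z_0$ is compact. Moreover, for every $t\in[0,T]$, each bounded sequence $(x_n)$ in $X_0$ with $\Pi_tx_n\to0$ in $Y_0$ tends to zero in $Z_0$.
\end{itemize}
The second half of (E) follows from the first in each of these situations:
\begin{itemize}[nosep]
\item $X_0$ is reflexive;
\item $X(t)\cts Z(t)\cts Y(t)$ for all $t$;
\item $X_0\cts Z_0\cts Y_0$ and \eqref{L} holds, as is the case in \cite[Theorem 5.2]{ACDE}.
\end{itemize}
Indeed, let $z$ be the limit in $Z_0$ of a subsequence of $(x_n)$. In the first case, weak compactness gives $z\in X_0$ and $\Pi_tz=0$. In the second, $\phi^Z_tz=0$ in $Y(t)$. In the third, $z=0$ in $Y_0$. So $z=0$ in every case.

\begin{theorem}[Aubin--Lions lemma]\label{thm:AL}
Let $(p,q)\ne(\infty,1)$. If \textup{(E)} holds, then the embedding $\W^{p,q}(X,Y)\cts L^p_Z$ is compact. In the range \eqref{eq:range}, condition \textup{(E)} is also necessary.
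\end{theorem}
\begin{proof}
Assume (E). We claim that for each $\theta>0$ there is $C_\theta$ with
\begin{equation}\label{eq:ehrling}
\|x\|_{Z_0}\le\theta\|x\|_{X_0}+C_\theta\|\Pi_tx\|_{Y_0}\qquad\forall x\in X_0,\ t\in[0,T].
\end{equation}
Otherwise there are unit vectors $x_n\in X_0$ and times $t_n\to t$ with $\|x_n\|_{Z_0}\ge\theta$ and $\Pi_{t_n}x_n\to0$. By \eqref{eq:H}, $\Pi_tx_n\to0$, which contradicts (E).

Let $u$ range over a bounded set $\mathcal B\subset\W^{p,q}(X,Y)$. We have
\[\Pi_t(u(t)-u_\eps(t))=\int_\R\rho_\eps(t-s)\big[\Pi_tu(t)-\Pi_su(s)+(\Pi_s-\Pi_t)u(s)\big]\,\mathrm ds.\]
By \eqref{eq:increment} and \eqref{eq:H}, it follows that
\[\|\Pi(u-u_\eps)\|_{L^p(Y_0)}\le\|2\eps A_\eps G\|_{L^p}+C\|u\|_{L^p(X_0)}\sup_t\int_{t-\eps}^{t+\eps}m.\]
If $p<\infty$, the first term is at most $C\eps^{1/p}\|G\|_{L^1}$. If $p=\infty$ and $q>1$, the functions $G\le\|Du\|_{Y_0}+Cm$ are uniformly integrable. In both cases the right-hand side tends to zero uniformly on $\mathcal B$. By \eqref{eq:ehrling}, $u_\eps\to u$ in $L^p(Z_0)$ uniformly on $\mathcal B$.

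For fixed $\eps$, the set $\{u_\eps:u\in\mathcal B\}$ is bounded in $C^1([0,T];X_0)$. By the Arzel\`a--Ascoli theorem it is relatively compact in $C([0,T];Z_0)$. Hence $\mathcal B$ is totally bounded in $L^p(Z_0)$.

Conversely, suppose that the embedding is compact and \eqref{eq:range} holds. Constant functions show that $X_0\cts Z_0$ is compact. Suppose that $\|x_n\|_{X_0}\le1$, $\|x_n\|_{Z_0}\ge\theta>0$ and $\Pi_{t_0}x_n\to0$. Choose intervals $I_n\ni t_0$ of length $h_n\to0$ with $\|\Pi_{t_0}x_n\|_{Y_0}\le h_n$. By \eqref{eq:H}, $\|\Pi_tx_n\|_{Y_0}\le Ch_n^{1-1/r}$ on $I_n$. Let $\psi_n$ be the tent function of height $h_n^{-1/p}$ on $I_n$, and put $u_n=\psi_nx_n$. Then
\[\|u_n\|_{L^p(X_0)}\le1,\qquad\|Du_n\|_{L^q(Y_0)}\le Ch_n^{1/q-1/p-1/r}\le C.\]
But $u_n\to0$ almost everywhere, while $\|u_n\|_{L^p(Z_0)}\ge c\theta$. This contradicts compactness.
\end{proof}

\section{The Gelfand triple setting}\label{sec:gelfand}
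Now let $X(t)\subset H(t)\subset X^*(t)$ be Gelfand triples, with $X(t)$ reflexive and dense in the Hilbert space $H(t)$. We suppose that $H$, $X$ and $Y=X^*$ are compatible with the maps $\phi^H_t$, $\phi^X_t=\phi^H_t|_{X_0}$ and $(\phi^X_{-t})^*$ respectively. Then $Y_0^*=X_0$ and
\[(\Pi_tx,y)_{H_0}=(\phi^H_tx,\phi^H_ty)_{H(t)}.\]
So $\Pi_t$ extends to a self-adjoint operator on $H_0$ with $c\le\Pi_t\le C$ for some $c>0$.

We say that $(G_r)$ holds if \eqref{eq:H} holds with the norm of $\cL(H_0)$. This implies $(H_r)$, and $\hat\lambda$ then extends to $H_0\times H_0$ with bound $m(t)$. The standing hypothesis \cite[Assumption 4.1]{ACDE} implies $(G_\infty)$.

\subsection{The criterion}
\begin{theorem}[Evolving space equivalence for Gelfand triples]\label{thm:GT}
Let $p,q\in[1,\infty]$ and let $(H_{p'})$ hold. Then $\W^{p,q}(X,X^*)$ and $\cW^{p,q}(X_0,X_0^*)$ are equivalent if and only if $\Pi_t$ and $\Pi_t^{-1}$ map $X_0$ into itself and are bounded in $\cL(X_0)$ uniformly in $t$.
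\end{theorem}
\begin{proof}
Let $S\in\cL(H_0)$ be self-adjoint. The bound $\|Sh\|_{X_0^*}\le C\|h\|_{X_0^*}$ for all $h\in H_0$ is the same as
\[|(h,Sy)_{H_0}|\le C\|h\|_{X_0^*}\|y\|_{X_0}\qquad\forall h\in H_0,\ y\in X_0.\]
Since $X_0$ is reflexive and $H_0$ is dense in $X_0^*$, this holds exactly when $S(X_0)\subset X_0$ and $\|S\|_{\cL(X_0)}\le C$. By density, \eqref{U} and \eqref{L} extend to $x\in H_0$. They are then the above bound for $S=\Pi_t$ and $S=\Pi_t^{-1}$ respectively. Now apply Theorem \ref{thm:main}.
\end{proof}
Thus the first two hypotheses of \cite[Theorem 4.6]{ACDE} are necessary, and the other two are superfluous.

\subsection{Transport and density}
A pivot space removes the restriction \eqref{eq:range}. For differentiable $\Pi$, results of type (i) below are known \cite{Ku,Pa}. We include a proof that covers every $p$ under $(G_{p'})$.

\begin{theorem}\label{thm:pivot}
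The following hold whether or not there is an evolving space equivalence.
\begin{enumerate}[label=(\roman*)]
\item If $p\in[1,\infty]$ and $(G_{p'})$ holds, then $\W^{p,p'}(X,X^*)\cts C^0_H$. For $u,v$ in this space, $(u,v)_{H(t)}$ is absolutely continuous with derivative $\langle\dot u,v\rangle+\langle\dot v,u\rangle+\lambda(t;u,v)$.
\item If $(G_\infty)$ holds, then $C^1_X$ is dense in $\W^{p,q}(X,X^*)$ for all $p,q\in[1,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under $(G_r)$, the right-hand side of \eqref{eq:identity} can be estimated using only the $H_0$ norms of $u$ and $\eta$. So $R^\kappa_\eps(t)\in H_0$, and \eqref{eq:comm} holds with $H_0$ in place of both $X_0$ and $Y_0$. The proof of Lemma \ref{lem:comm} then gives
\begin{equation}\label{eq:commH}
R^\kappa_\eps\xrightarrow{\sigma}0\ \text{ in }H_0\qquad\text{whenever }u\in L^{p_0}(H_0)\text{ and }1/\sigma=1/p_0+1/r\le1.
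\end{equation}

(i) Put $w=u_\eps-u_\delta$, $R=R^\rho_\eps-R^\rho_\delta$, $E=(\Pi_tw,w)_{H_0}$ and $S=\sup_t\|w\|_{H_0}$. By Lemma \ref{lem:product},
\[E'=2\langle g_\eps-g_\delta,w\rangle+2(R,w)_{H_0}+\hat\lambda(t;w,w).\]
Since $cS^2\le\sup E\le T^{-1}\int_0^TE+\int_0^T|E'|$, we find
\[cS^2\le2\int_0^T|\langle g_\eps-g_\delta,w\rangle|+CS\int_0^T\big(\|R\|_{H_0}+(1+m)\|w\|_{H_0}\big).\]
Both integrals tend to zero as $\eps,\delta\to0$, by \eqref{eq:commH} and the convergences $u_\eps\xrightarrow{p}u$ and $g_\eps\xrightarrow{p'}g$. Hence $u_\eps\to u$ in $C([0,T];H_0)$. The embedding is bounded by the closed graph theorem. To obtain the formula, integrate the product rule for $(\Pi_tu_\eps,v_\eps)_{H_0}$ between two times and let $\eps\to0$. The commutator terms vanish by \eqref{eq:commH}.

(ii) By Theorem \ref{thm:density} we may assume $\theta:=1/p-1/q\in(0,1)$. It suffices to prove $u\in L^q(H_0)$, for then \eqref{eq:commH} gives $Du_\eps\to g$ in $L^q(X_0^*)$.

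With $\kappa(s)=s\rho(s)$ we have $d_\eps:=\partial_\eps u_\eps=-(\kappa_\eps*u)'$. Hence $\Pi d_\eps=-\kappa_\eps*g-R^\kappa_\eps$. Put $a_\eps=A_\eps\|u\|_{X_0}$ and $b_\eps=A_\eps\|g\|_{X_0^*}$. Then $\|d_\eps\|_{X_0}\le Ca_\eps/\eps$ and $\|R^\kappa_\eps\|_{H_0}\le Ca_\eps$. Pairing with $d_\eps$ gives, pointwise in time,
\[c\|d_\eps\|_{H_0}^2\le C\eps^{-1}a_\eps b_\eps+Ca_\eps\|d_\eps\|_{H_0},\qquad\text{so}\qquad\|d_\eps\|_{H_0}\le C(\eps^{-1}a_\eps b_\eps)^{1/2}+Ca_\eps.\]
By Young's convolution inequality, $\|a_\eps\|_{L^q}\le C\eps^{-\theta}$ and $\|b_\eps\|_{L^q}\le C$. Therefore
\[\|d_\eps\|_{L^q(H_0)}\le C\big(\eps^{-(1+\theta)/2}+\eps^{-\theta}\big),\]
which is integrable at $\eps=0$. So $u_\eps$ is bounded in $L^q(H_0)$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{remark}
The well-posedness proof for monotone equations in \cite[Theorem 7.2]{ACDE} uses the equivalence only through the two conclusions of part (i). That hypothesis can therefore be removed from it.
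\end{remark}

\part{Examples and counterexamples}
\section{Evolving domains and surfaces}\label{sec:examples}
Let $\mathcal M_0\subset\R^d$ be a bounded Lipschitz domain or a closed $C^1$ hypersurface, of dimension $n$. Let $\Phi_t$ be the flow of a velocity field $\mathbf w\in C([0,T];C^1_b(\R^d;\R^d))$. This is one spatial derivative fewer than in \cite[\S6]{ACDE}. For $2\le a<\infty$, set
\[\mathcal M(t)=\Phi_t(\mathcal M_0),\qquad X(t)=W^{1,a}(\mathcal M(t)),\qquad H(t)=L^2(\mathcal M(t)),\qquad\phi_tu=u\circ\Phi_t^{-1}.\]
Gradients and Jacobians are tangential in the case of a hypersurface. A change of variables shows that $\Pi_t$ is multiplication by the Jacobian $J_t$ of $\Phi_t$. Since $\partial_tJ_t=J_t\,(\nabla_{\mathcal M(t)}\cdot\mathbf w)\circ\Phi_t$, the functions $J$, $1/J$ and $\partial_tJ$ are bounded. Hence $(G_\infty)$ holds, and Theorems \ref{thm:AL} (with $Z=H$) and \ref{thm:pivot} apply to every such flow.

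\begin{prop}
For any $p,q\in[1,\infty]$, the spaces $\W^{p,q}(X,X^*)$ and $\cW^{p,q}(X_0,X_0^*)$ are equivalent if and only if $J_t\in W^{1,a}(\mathcal M_0)$ for all $t$ and
\begin{equation}\label{eq:mult}
\|u\nabla J_t\|_{L^a(\mathcal M_0)}\le C\|u\|_{W^{1,a}(\mathcal M_0)}\qquad\forall u\in X_0,\ t\in[0,T].
\end{equation}
If $a>n$, this means that $\sup_t\|\nabla J_t\|_{L^a(\mathcal M_0)}<\infty$.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm:GT}. If $\Pi_t$ is uniformly bounded on $X_0$, then $J_t=\Pi_t1\in X_0$, and \eqref{eq:mult} follows from $u\nabla J_t=\nabla(J_tu)-J_t\nabla u$. Conversely, \eqref{eq:mult} and $|\nabla(1/J_t)|\le C|\nabla J_t|$ bound multiplication by $J_t$ and by $1/J_t$ on $X_0$. For $a>n$, use $X_0\cts L^\infty$ in one direction and $u=1$ in the other.
\end{proof}

The following examples satisfy the standing hypotheses of \cite{ACDE}. In the first two, $\mathcal M_0=(0,1)$ and $\Phi_t(x)=\int_0^xJ_t$. This is the flow of (an extension of) $\mathbf w=\partial_t\Phi_t\circ\Phi_t^{-1}$, whose spatial derivative $(\partial_tJ_t/J_t)\circ\Phi_t^{-1}$ is continuous.

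\begin{eg}[Failure of the equivalence]
Let $J_t=1+tb$, where $b\ge0$ is continuous on $[0,1]$ and $b\notin W^{1,a}$. The equivalence fails for all $p,q$, but the conclusions of Theorems \ref{thm:AL} and \ref{thm:pivot} hold.
\end{eg}

\begin{eg}[Equivalence without time regularity of $\Pi^{-1}$ on $X_0$]
Let $J_t(x)=j(x+t)/j(x)$, where $j>0$ is $C^1$ and $j'$ is nowhere differentiable. The equivalence holds because $J_t$ is bounded in $C^1$. However, $\Pi_t^{-1}(1/j)=1/j(\cdot+t)$ has time derivative $-(j'/j^2)(\cdot+t)\notin X_0$. So the last hypothesis of \cite[Theorems 3.23 and 4.6]{ACDE} fails.
\end{eg}

\begin{eg}[Equivalence without an invertible extension]
Let $Y(t)=L^2(0,\infty)$ with $\phi^Y_t=\mathrm{Id}$. Let $X(t)=H^1_0(t,\infty)$, extended by zero, with $\phi^X_t$ the right shift by $t$. Then $\Pi_t$ preserves the $L^2$ norm, so the equivalence holds by Theorem \ref{thm:main}. For $t>0$, the only bounded extension of $\Pi_t$ to $Y_0$ is not surjective.
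\end{eg}

\section{Sharpness of the hypotheses}\label{sec:sharp}
Any family of injective operators $P_t\in\cL(E,F)$ arises from an evolution. Take $Y(t)=F$ and $\phi^Y_t=\mathrm{Id}$. Take $X(t)=P_tE$, normed so that $P_t$ is an isometry, and $\phi^X_t=P_tP_0^{-1}$. After identifying $X_0$ with $E$ through $P_0$, we have $\Pi_t=P_t$. It is therefore enough to construct operators.

\subsection{Time regularity in the criterion}
The left-hand side of \eqref{eq:weak} equals $\int_0^T\langle u,(\Pi^*\eta)'\rangle$. Written in this way, the weak time derivative makes sense on all of $L^p_X$ as soon as
\begin{equation}\label{eq:scalar}
\Pi^*\eta\in W^{1,p'}(0,T;X_0^*)\qquad\forall\eta\in C^1([0,T];Y_0^*).
\end{equation}
For $p=1$, the uniform boundedness principle shows that \eqref{eq:scalar} implies $(H_\infty)$. For $p>1$, one may ask whether \eqref{eq:scalar}, perhaps with a weaker bound in operator norm, is enough for Theorem \ref{thm:main}. It is not.

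\begin{theorem}[Optimality of $(H_{p'})$]\label{thm:rough}
Let $1<p\le\infty$. Let $\omega\colon(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(h)/h\to\infty$ as $h\to0$. There are evolving Hilbert spaces on $[0,1]$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item \eqref{U} and \eqref{L} hold;
\item $\|\Pi_t-\Pi_s\|_{\cL(X_0,Y_0)}\le C\omega(|t-s|)$, and $(H_r)$ holds for every $1\le r<p'$;
\item \eqref{eq:scalar} holds;
\item some $u\in L^p(X_0)$ satisfies $Du=0$ but $u\notin W^{1,1}(0,1;Y_0)$.
\end{enumerate}
In particular, the evolving space equivalence fails for every $q$.
\end{theorem}
\begin{proof}
\emph{Step 1: parameters.} Let $\nu=\min(1/2,1/p')$. For $k\ge1$ and integers $N_k$ to be chosen, put
\[\gamma_k=8^{-k^2},\qquad\ell_k=\frac{\gamma_k}{N_k},\qquad w_k=4^{-k}N_k\gamma_k^{-1/p},\qquad b_k=\frac1{\ell_kw_k}=4^k\gamma_k^{-1/p'}.\]
Choose the $N_k$ successively, with $N_{k+1}/N_k$ an even integer, so large that
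\begin{equation}\label{eq:parameters}
w_k\ge1,\qquad\ell_kw_{k+1}\ge2^k,\qquad N_k^{-\nu}\le8^{-k},\qquad\min(1/w_k,b_kh)\le2^{-k}\omega(h)\quad\forall h\in(0,1].
\end{equation}
The last requirement can be met because $b_k$ does not depend on $N_k$. Indeed, $b_kh\le2^{-k}\omega(h)$ for $h$ below some $h_k$, and it suffices to take $1/w_k\le2^{-k}\omega(h_k)$.

\emph{Step 2: a Cantor set.} Write $3I$ for the interval concentric with $I$ and three times as long. Let $\cI_1$ consist of $N_1$ closed intervals of length $\ell_1$ whose triples lie in $[0,1]$ and do not overlap. Given $I\in\cI_k$, place $N_{k+1}/(2N_k)$ closed intervals of length $\ell_{k+1}$ in each outer third of $I$, with non-overlapping triples contained in that third. There is room because $\gamma_{k+1}\le\frac29\gamma_k$. These intervals form $\cI_{k+1}$.

The set $K=\bigcap_k\bigcup_{I\in\cI_k}I$ is closed and Lebesgue null. It carries an atomless probability measure $\mu$ with $\mu(I)=1/N_k$ for $I\in\cI_k$. The set $S_k=\bigcup_{I\in\cI_k}3I$ has measure $3\gamma_k$.

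For $I\in\cI_k$, let $h_I$ be the continuous function that equals $1$ on the left third of $I$, equals $-1$ on the right third, vanishes outside $3I$, and is affine on the three remaining intervals. Then $|h_I'|\le6/\ell_k$ and $\int h_I\,\mathrm d\mu=0$.

\emph{Step 3: the operators.} Let $Y_0$ be the Hilbert space with orthonormal basis $\{e_I:I\in\bigcup_k\cI_k\}$. Let $X_0\subset Y_0$ be defined by the norm $\|x\|_{X_0}^2=\sum_kw_k^2\sum_{I\in\cI_k}(x,e_I)^2$. Put
\[f_k(t)=\sum_{I\in\cI_k}h_I(t)e_I,\qquad B^k_t=(\cdot,f_{k+1}(t))f_k(t),\qquad\Pi_t=\mathrm{Id}-\frac12\sum_{k\ge1}B^k_t.\]
The vectors $f_k(t)$ are mutually orthogonal and have norm at most $1$ in $Y_0$. They are unit vectors for $t\in K$, and they vanish at $t=0$. So $\Pi_0=\mathrm{Id}$ and $\|\Pi_t-\mathrm{Id}\|_{\cL(Y_0)}\le\frac12$, which proves (i).

By \eqref{eq:parameters}, in the norm of $\cL(X_0,Y_0)$,
\[\|B^k_t\|\le1/w_{k+1},\qquad\|\partial_tB^k_t\|\le6\cdot2^{-k}+6b_{k+1}\chi_{S_{k+1}}(t)\le12b_{k+1}.\]
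Thus $\|B^k_t-B^k_s\|\le6\cdot2^{-k}\omega(|t-s|)$. Moreover $\|b_k\chi_{S_k}\|_{L^r}\le3\cdot4^k\gamma_k^{1/r-1/p'}$, which is summable for $r<p'$. This proves (ii).

\emph{Step 4: proof of (iii).} Let $\eta\in C^1([0,1];Y_0)$ and set $a_I=\sup_t|(\eta(t),e_I)|$. Since $a_I\le|(\eta(0),e_I)|+\int_0^1|(\eta',e_I)|$, Minkowski's inequality gives $\|a\|_{\ell^2}\le C\|\eta\|_{C^1}$. The function $(B^k_t)^*\eta=(\eta,f_k)f_{k+1}$ vanishes at $t=0$ and has derivative
\[\big[(\eta',f_k)+(\eta,f_k')\big]f_{k+1}+(\eta,f_k)f_{k+1}'.\]
In $X_0^*$, the first term is bounded by $C\|\eta\|_{C^1}/(\ell_kw_{k+1})\le C2^{-k}\|\eta\|_{C^1}$. The second vanishes outside $S_{k+1}$. For $I\in\cI_k$, it is bounded by $6b_{k+1}a_I$ on the set $I\cap S_{k+1}$, which has measure $3\gamma_{k+1}/N_k$. Its norm in $L^{p'}(X_0^*)$ is therefore at most
\[18\cdot4^{k+1}\Big(\frac1{N_k}\sum_{I\in\cI_k}a_I^{p'}\Big)^{1/p'}\le18\cdot4^{k+1}N_k^{-\nu}\|a\|_{\ell^2}\le C2^{-k}\|\eta\|_{C^1}.\]
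Summing over $k$ proves (iii).

\emph{Step 5: proof of (iv).} Let $F_k(t)=\int_{[0,t]}f_k\,\mathrm d\mu$. Since each $h_I$ has mean zero, $F_k$ vanishes outside $\bigcup_{I\in\cI_k}I$ and $\|F_k(t)\|_{Y_0}\le1/N_k$. Hence
\[\|F_k\|_{L^p(X_0)}\le w_kN_k^{-1}\gamma_k^{1/p}=4^{-k}.\]
So $u^n:=\sum_{k\le n}2^kF_k$ converges in $L^p(X_0)$ to some $u$. For $t\in K$ we have $\Pi_tf_1=f_1$ and $\Pi_tf_k=f_k-\frac12f_{k-1}$ for $k\ge2$. It follows that $\Pi_t\sum_{k\le n}2^kf_k(t)=2^nf_n(t)$ on $K$. For $\eta\in\cD((0,1);Y_0)$, two integrations by parts give
\[\int_0^1\langle u^n,(\Pi^*\eta)'\rangle\,\mathrm dt=-2^n\int(f_n,\eta)\,\mathrm d\mu=2^n\int_0^1(F_n,\eta')\,\mathrm dt=O(2^{-n}).\]
By (iii) we can let $n\to\infty$, and we obtain $Du=0$. On the other hand, for $I\in\cI_1$, the function $(u(t),e_I)=2\int_{[0,t]}h_I\,\mathrm d\mu$ is continuous, nonconstant, and locally constant off the null set $K$. So $u\notin W^{1,1}(0,1;Y_0)$.
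\end{proof}

\subsection{The range of exponents for density}
\begin{theorem}[A Lavrentiev gap]\label{thm:gap}
Let $p,q\in[1,\infty)$ and $r\in[1,\infty]$ satisfy $1/q<1/p+1/r\le1$. There are evolving Hilbert spaces satisfying $(H_r)$ for which $C^1_X$ is not dense in $\W^{p,q}(X,Y)$. If $r=\infty$, then $\Pi$ can be taken $C^1$ in operator norm, so that \cite[Assumption 3.5]{ACDE} holds.
\end{theorem}
\begin{proof}
We work on the time interval $[-1,1]$, with $E=F=L^2((0,1);\mathrm dx/x)$. The assumption on the exponents allows us to choose $\alpha,\beta$ with
\[0<\alpha<1/p,\qquad\beta>1-1/r,\qquad0<\beta-\alpha<1/q'.\]
Take $\theta\in\cD(0,1)$ with $\int\theta\,\mathrm dx/x=1$, and define
\[z(x)=x^\alpha,\qquad u(t)(x)=x^{-\alpha}\theta(x/t)\ \text{ for }t>0,\qquad u(t)=0\ \text{ for }t\le0.\]
For $t>0$, scaling gives $(u(t),z)=1$, $\|u(t)\|=c_1t^{-\alpha}$ and $\|u'(t)\|=c_2t^{-\alpha-1}$. In particular $u\in L^p(E)$. The unit vector $n_t=u'(t)/\|u'(t)\|$ is orthogonal to $z$. It is the dilation by $t$ of a fixed element of $\cD(0,1)$. So $\|n_t'\|\le C/t$, and $u(t)$, $n_t$ and $n_t'$ are supported in $(0,t)$.

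Let $M_t$ be multiplication by $x^\beta+|t|^\beta$. Define
\[Q_t=\mathrm{Id}-(1-t)(\cdot,n_t)n_t\ \text{ for }t>0,\qquad Q_t=\mathrm{Id}\ \text{ for }t\le0,\qquad P_t=M_tQ_t.\]
Each $Q_t$ is self-adjoint and invertible, and fixes $z$. Each $P_t$ is injective. On functions supported in $(0,t)$, the operator $M_t$ has norm at most $2t^\beta$. It follows that
\[\|P_t-P_0\|\le C|t|^\beta,\qquad\|\partial_tP_t\|\le C|t|^{\beta-1}\quad(t\ne0).\]
This gives $(H_r)$. If $r=\infty$, then $\beta>1$ and $P$ is $C^1$.

For $t>0$, both $P_tu(t)$ and $P_tu'(t)=tM_tu'(t)$ have norm at most $Ct^{\beta-\alpha}$. Apply Lemma \ref{lem:product} on $[\tau,1]$ and let $\tau\downarrow0$. The boundary term vanishes in the limit, so $Du=\chi_{\{t>0\}}Pu'\in L^\infty(F)$. Thus $u\in\W^{p,q}(X,Y)$.

For $t\ne0$, put $v(t)=M_t^{-1}z$. Then $P_t^*v(t)=Q_tz=z$, and
\[\|v(t)\|^2\le\int_0^\infty\frac{x^{2\alpha}}{(x^\beta+|t|^\beta)^2}\frac{\mathrm dx}x=C|t|^{2(\alpha-\beta)}.\]
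So $v\in L^{q'}(F)$. Fix $\psi\in\cD(-1,1)$ with $\psi(0)=1$. The functional
\[\ell(w)=\int_{-1}^1\psi'\,(w,z)+\psi\,(Dw,v)\]
is continuous on $\W^{p,q}(X,Y)$. If $w$ is $C^1$, then $(Dw,v)=(P_tw',v)=(w',z)$, and hence $\ell(w)=0$. But $(Du,v)=(u',z)=0$ for $t>0$, so $\ell(u)=\int_0^1\psi'=-1$. Therefore $u$ is not a limit of functions in $C^1_X$.
\end{proof}

\subsection{The range of exponents for transport}
It is noted in \cite[Remark 3.22]{ACDE} that the term $\lambda$ obstructs a transport theorem for general exponents. The obstruction is real, even when the equivalence holds.

\begin{eg}
Let $1\le p<q\le\infty$, $T=1$ and $w_k=2^{k(1/p+1/q')}$ for $k\ge1$. Take
\[Y_0=\ell^2,\qquad X_0=\{x:(w_kx_k)\in\ell^2\},\qquad\Pi_te_k=\big(1+\tfrac12\sin w_kt\big)e_k.\]
Then \cite[Assumption 3.5]{ACDE} holds, and both $\Pi$ and $\Pi^*$ satisfy \eqref{U} and \eqref{L}. Let $0\ne\psi\in\cD(0,1)$ and $\psi_k(t)=\psi(2^kt-1)$, and define
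\[u=\sum_kk^{-2}2^{-k/q'}\psi_ke_k,\qquad v=\sum_kk^{-2}2^{k/q'}\psi_ke_k.\]
The $k$th terms have norm $O(k^{-2})$ in $\cW^{p,q}(X_0,Y_0)$ and $\cW^{q',p'}(Y_0^*,X_0^*)$ respectively. By Theorem \ref{thm:main}, $u\in\W^{p,q}(X,Y)$ and $v\in\W^{q',p'}(Y^*,X^*)$. On the interval $(2^{-k},2^{1-k})$,
\[\langle\Pi_tu,v\rangle=k^{-4}\psi_k^2\big(1+\tfrac12\sin w_kt\big).\]
For large $k$, its variation there is at least $ck^{-4}2^{-k}w_k=ck^{-4}2^{k(1/p-1/q)}$, which tends to infinity. So the duality product is not absolutely continuous. Hence, for $r=\infty$, the range $q\le p$ in Theorem \ref{thm:transport} cannot be enlarged.
\end{eg}

\end{document}
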